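\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title{Coded Sets and a Single Bounded Generator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\pa{{\sf PA}}
\def\wkls{{\sf WKL}_0^*}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\XX}{{\mathfrak X}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\dcf}{dcf}
\DeclareMathOperator{\gcis}{GCIS}
\DeclareMathOperator{\cod}{Cod}
\DeclareMathOperator{\Def}{Def}

\begin{document}

\begin{abstract}
For a model of Peano Arithmetic countably generated over an exponentially closed cut $I$, Schmerl determined which families of subsets of $I$ are the coded sets of a finitely generated cofinal extension. We give a short proof (Theorem~2.1) in two independent steps. Scott's tree argument codes the family in some elementary extension, and the pigeonhole principle then replaces that extension with one generated by a single bounded element. We also reprove the companion result (Theorem~3.1) on when $I$ can be the greatest common initial segment.
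\end{abstract}

\maketitle

Scott \cite{scott} proved that the standard systems of countable nonstandard models of \pa\ are the countable $\omega$-models of Weak K\"onig's Lemma. Schmerl \cite{code} combined this theme with the MacDowell-Specker Theorem by describing the families of sets coded in finitely generated elementary end extensions of an arbitrary model. In \cite[Th.~2.1]{cof} he proved a more general theorem about cofinal extensions. That theorem, the core of \cite{cof}, is our subject.

Schmerl's proof builds the type of the generator in $\omega$ stages. Some stages use Weak K\"onig's Lemma to keep unwanted sets from being coded, and the others make the generator code a wanted set. Because both kinds of stage constrain the same variable, each must leave room for the other. This calls for the apparatus of allowable, $e$-big and tree-based sets of formulas, and for a recursion inside the model that reserves witnesses along a tree.

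Here the two tasks are carried out one after the other. First we allow infinitely many generators, so that each wanted set is coded by a fresh variable and only consistency has to be maintained. In the resulting model $\KK$, the wanted sets have become numbers $a_0,a_1,\ldots$ below some $q$. Then we take a decreasing sequence of $\KK$-finite sets, alternately keeping the largest of $q$ color classes and keeping every $q$-th element, starting with the $a_n$-th. From a point in all these sets one reads off the $a_n$'s in turn. There is no counting in the first step, and there are no trees in the second.

Both steps have antecedents. The first is essentially Scott's argument. Its closest relative is Wang's proof \cite[\S2]{wang} of a theorem of Ehrenfeucht, which adds one set to the standard system of a countable model. The idea of making countably many elements definable from one generator comes from Knight's superminimal end extensions (see \cite[Th.~2.1.12]{ks}). Schmerl uses it in the proof of \cite[Th.~2.1]{min} to pass from countably generated to finitely generated end extensions. Our Lemma~2.1.2 is a bounded counterpart of that passage, with counting in the manner of Paris \& Mills \cite{pm}. What we contribute is this lemma and the observation that it reduces the theorem to Scott's argument. For end extensions, Enayat \& Wong \cite{ew} derived a slightly weaker form of the theorem of \cite{code} from the Arithmetized Completeness Theorem; Kossak \cite{kos} notes that it is unclear whether their method gives finite generation. For cofinal extensions we know of no earlier proof besides Schmerl's.

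The main theorem is proved in \S2. Its companion \cite[Th.~3.3]{cof} is proved in \S3. No result of \cite{cof} is assumed. The further results in \cite[\S\S4--5]{cof} are not treated.

\bigskip

{\bf \S1.\@ Preliminaries.} Script letters $\MM,\NN,\KK$ denote models of \pa\ with universes $M,N,K$. We write $\MM\preccurlyeq\NN$ for an elementary extension, $\MM\prec\NN$ for a proper one, and add the subscript {\sf cf} or {\sf end} if it is a cofinal or an end extension. The language of \pa\ with constants from $G$ is $\LL(G)$. A set $G$ {\bf generates} $\MM$ {\bf over} $I$ if $M$ is the Skolem closure of $G\cup I$. An extension $\NN$ of $\MM$ is {\bf countably} ({\bf finitely}) {\bf generated} if it is generated over $M$ by a countable set (by one element). If the generator is some $c<e\in M$, then the extension is cofinal, because $t(c)\leq\max\{t(x):x<e\}\in M$ for each Skolem $\LL(M)$-term $t$.

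A {\bf cut} is a nonempty proper initial segment $I$ with no last element. It is {\bf exponentially closed} if $2^i\in I$ for all $i\in I$, in which case it is the universe of a substructure $\MM|I$ and is closed under pairing. If $\Def(\NN)$ is the family of parametrically definable subsets of $N$ and $I\subseteq N$, then
$$\cod(\NN/I)=\{D\cap I: D\in\Def(\NN)\}.$$
The {\bf sections} of $B\subseteq I$ are the sets $\{v\in I:\langle i,v\rangle\in B\}$ for $i\in I$.

We identify each element $a$ of a model with the set of positions of the $1$'s in its binary expansion. So the $\MM$-finite sets are elements of $M$, and the $\MM$-finite subsets of $[0,k)$ are the numbers below $2^k$. If $k>I$, then each set in $\cod(\MM/I)$ is $a\cap I$ for some $a<2^k$. The size $|a|$ is always computed in the model. We write $A\res i$ for $A\cap[0,i)$. A binary string of length $i$ is a pair $\langle i,s\rangle$ with $s<2^i$, and its initial segments are the $\langle j,s\res j\rangle$ for $j\leq i$.

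The theory $\wkls$ consists of the basic axioms of arithmetic, totality of exponentiation, $\Sigma^0_0$-induction, $\Delta^0_1$-comprehension and Weak K\"onig's Lemma. The last says that for every tree $T$ containing binary strings of all lengths there is a set $B$ such that $\langle i,B\res i\rangle\in T$ for all $i$. If $(\MM|I,\XX)\models\wkls$ and $B\in\XX$, then $i\mapsto B\res i$ is a function from $I$ into $I$ that is $\Delta^0_1$ in $B$. A family $\XX_0\subseteq\XX$ {\bf generates} $\XX$ if each set in $\XX$ is $\Delta^0_1$-definable, with parameters, in $(\MM|I,\XX_0)$.

The next two propositions are routine. Part (1) of the second is due to Simpson \& Smith \cite[Th.~4.8]{ss}.

\bigskip

{\sc Proposition 1.1}: {\em Let $G$ generate $\MM$ over an exponentially closed cut $I$, and let $C$ generate $\NN\succcurlyeq\MM$ over $M$. Then each set in $\cod(\NN/I)$ is a section of $\{u\in I:\NN\models\varphi(\overline c,u)\}$ for some $\LL(G)$-formula $\varphi$ and some $\overline c$ from $C$.}

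\bigskip

{\it Proof}. The parameters of a definition in $\NN$ are values of Skolem $\LL(G)$-terms at some $\overline c$ from $C$ and, by pairing, a single $i\in I$. So the definition can be written as $\varphi(\overline c,\langle i,v\rangle)$. \qed

\bigskip

{\sc Proposition 1.2}: {\em Let $I$ be an exponentially closed cut of $\MM$.
\begin{itemize}
\item[(1)] $(\MM|I,\cod(\MM/I))\models\wkls$.
\item[(2)] Let $(\MM|I,\XX)\models\wkls$ and let $\XX_0$ generate $\XX$. If $\NN\succcurlyeq\MM$ and $\XX_0\subseteq\cod(\NN/I)\subseteq\XX$, then $I$ is a cut of $\NN$ and $\cod(\NN/I)=\XX$.
\end{itemize}}

\bigskip

{\it Proof}. (1) Bounded formulas are absolute between $I$ and $\MM$. Hence each $\Sigma^0_0$ relation on $I$ is the restriction of a relation definable in $\MM$, and $\Sigma^0_0$-induction follows. If $\alpha,\beta$ are bounded and $\exists y\,\alpha(x,y)$, $\exists y\,\beta(x,y)$ define complementary sets in $I$, then the first set is
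$$\{x\in I:\MM\models\exists y\,[\alpha(x,y)\wedge\forall z<y\ \neg\beta(x,z)]\}.$$
Finally, let $D\in\Def(\MM)$ be such that $D\cap I$ is a tree with strings of all lengths in $I$. By overspill, some string $\langle k,s\rangle$ with $k>I$ has all its initial segments in $D$. Then $s\cap I$ gives a path.

(2) If $b\in N$ is below some element of $I$, then $\{u\in I:u\geq b\}$ is a nonempty set in $\XX$. It has a least element, which can only be $b$. Thus $I$ is a cut of $\NN$. By (1) applied to $\NN$, the family $\cod(\NN/I)$ is closed under $\Delta^0_1$-definability, so it includes $\XX$. \qed

\bigskip

{\bf \S2.\@ The Main Theorem.} In this section we prove the characterization of the coded families and recover the theorem on end extensions from it.

\bigskip

{\sc Theorem 2.1}: (Schmerl \cite[Th.~2.1]{cof}) {\em Let $\MM\models\pa$ be countably generated over an exponentially closed cut $I$. For $\cod(\MM/I)\subseteq\XX\subseteq{\mathcal P}(I)$, these conditions are equivalent$:$
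\begin{itemize}
\item[(1)] $\XX$ is countably generated and $(\MM|I,\XX)\models\wkls$.
\item[(2)] $\XX=\cod(\NN/I)$ for some countably generated $\NN\succ_{\sf cf}\MM$ having $I$ as a cut.
\item[(3)] $\XX=\cod(\NN/I)$ for some finitely generated $\NN\succ_{\sf cf}\MM$ having $I$ as a cut.
\end{itemize}}

\bigskip

{\sc Remark}: That $I$ remains a cut of $\NN$ is tacit in the statement in \cite{cof}. It is used there for $(2)\Longrightarrow(1)$ and obtained in $(1)\Longrightarrow(3)$. By Proposition~1.2(2), it holds whenever $\cod(\NN/I)$ satisfies (1).

\bigskip

{\it Proof}. Fix a countable $G$ generating $\MM$ over $I$. Plainly (3) implies (2), and (2) implies (1) by Propositions~1.1 and~1.2(1). Now assume (1), and let $A_0,A_1,\ldots$ generate $\XX$. The two steps described in the introduction are the following lemmas.

\bigskip

{\sc Lemma 2.1.1}: {\em There is $\KK\succcurlyeq\MM$ such that
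$$\{A_n:n<\omega\}\subseteq\cod(\KK/I)\subseteq\XX.$$}

{\sc Lemma 2.1.2}: {\em If $\KK\succcurlyeq\MM$ and each $A_n$ is in $\cod(\KK/I)$, then there is a finitely generated $\NN\succ_{\sf cf}\MM$ such that
$$\{A_n:n<\omega\}\subseteq\cod(\NN/I)\subseteq\cod(\KK/I).$$}

Applying them in succession gives an $\NN$ which, by Proposition~1.2(2), is as in (3). So only the lemmas remain.

\bigskip

{\it Proof of Lemma 2.1.1}: Let $\varphi_1,\varphi_3,\varphi_5,\ldots$ list the $\LL(G)$-formulas whose free variables are among $u,x_0,x_1,\ldots$. Let $\varphi_{2m}$ be $u\in x_l$, where $x_l$ occurs in none of $\varphi_0,\ldots,\varphi_{2m-1}$. We choose $B_0,B_1,\ldots\in\XX$ so that for every $n<\omega$,
\begin{equation}\tag{$*_n$}
\MM\models\exists\overline x\bigwedge_{j<n}\big[\{u<i:\varphi_j(\overline x,u)\}=B_j\res i\big]\quad\mbox{for all } i\in I.
\end{equation}
Condition $(*_0)$ is vacuous. Suppose that $B_0,\ldots,B_{n-1}$ satisfy $(*_n)$.

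If $n=2m$, let $B_n=A_m$. To get $(*_{n+1})$, give the fresh variable $x_l$ the value $A_m\res i$.

If $n$ is odd, let $D\in\Def(\MM)$ consist of the tuples $\langle i,s_0,\ldots,s_n\rangle$ for which
$$\MM\models\exists\overline x\bigwedge_{j\leq n}\big[\{u<i:\varphi_j(\overline x,u)\}=s_j\big],$$
and let
$$T=\{\langle i,s\rangle: i\in I\mbox{ and }\langle i,B_0\res i,\ldots,B_{n-1}\res i,s\rangle\in D\}.$$
The tuples in this definition lie in $I$, by exponential closure. So $T$ is $\Delta^0_1$ in $B_0,\ldots,B_{n-1}$ and $D\cap I\in\cod(\MM/I)\subseteq\XX$, and hence $T\in\XX$. It is a tree, since a witness $\overline x$ for a string also serves for its initial segments. By $(*_n)$ it has strings of every length in $I$. Weak K\"onig's Lemma gives $B_n\in\XX$ with $\langle i,B_n\res i\rangle\in T$ for all $i\in I$, and this is $(*_{n+1})$.

By compactness, there is $\KK\succcurlyeq\MM$, generated over $M$ by elements $c_0,c_1,\ldots$, such that $\{u\in I:\KK\models\varphi_n(\overline c,u)\}=B_n$ for all $n$. Each $A_m=B_{2m}$ is in $\cod(\KK/I)$. By Proposition~1.1, each set in $\cod(\KK/I)$ is a section of some $B_n$, and so is in $\XX$. \qed

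\bigskip

{\it Proof of Lemma 2.1.2}: Fix $k\in M\backslash I$ and let $q=2^k$. Choose $a_n<q$ in $K$ with $a_n\cap I=A_n$. List the $2$-ary $\LL(G)$-formulas as $\psi_n(x,u)$ for $n<\omega$, and let
$$f_n(x)=\{u<k:\psi_n(x,u)\}.$$
Each $f_n$ is a Skolem $\LL(M)$-term with values below $q$. Define $\KK$-finite sets $Y_0\supseteq Z_0\supseteq Y_1\supseteq Z_1\supseteq\cdots$ as follows:
\begin{itemize}
\item $Y_0=[0,q^k)$;
\item $Z_n$ is the largest of the sets $\{x\in Y_n:f_n(x)=s\}$ for $s<q$, with ties going to the least $s$;
\item $Y_{n+1}=\{x\in Z_n:|Z_n\res x|\equiv a_n \pmod q\}$.
\end{itemize}
If $|Y_n|\geq q^{k-2n}$, then $|Z_n|\geq q^{k-2n-1}$ and $|Y_{n+1}|\geq q^{k-2n-2}$. As $k$ is nonstandard, every $Y_n$ has infinitely many elements. So some $\KK'\succ\KK$ has an element $c\notin K$ that belongs to every $Y_n$. Let $\NN\preccurlyeq\KK'$ be generated by $c$ over $M$ (not over $K$). Since $c<q^k\in M$, we have $\NN\succ_{\sf cf}\MM$.

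Because $c\in Z_n$, we have $f_n(c)=f_n(\min Z_n)\in K$. Thus
$$\{u\in I:\NN\models\psi_n(c,u)\}=f_n(c)\cap I\in\cod(\KK/I),$$
and Proposition~1.1 yields $\cod(\NN/I)\subseteq\cod(\KK/I)$.

It remains to recover the $a_n$'s in $\NN$. We have $Y_0\in M\subseteq N$. Suppose that $Y_n\in N$. Then $Z_n\in N$, as it is definable from $Y_n$ and parameters in $M$. Next, $a_n\in N$, as it is the remainder of $|Z_n\res c|$ on division by $q$. Finally, $Y_{n+1}\in N$, as it is definable from $Z_n$, $a_n$ and $q$. By induction every $a_n$ is in $N$, so every $A_n$ is in $\cod(\NN/I)$. \qed

\smallskip

Theorem~2.1 is now proved. \qed

\bigskip

The theorem on end extensions follows as it does in \cite{cof}.

\bigskip

{\sc Corollary 2.2}: (\cite[Th.~4]{code}) {\em Let $\MM\models\pa$ and $\Def(\MM)\subseteq\XX\subseteq{\mathcal P}(M)$. Then $\XX=\cod(\NN/M)$ for some finitely (equivalently, countably) generated $\NN\succ_{\sf end}\MM$ iff $\XX$ is countably generated and $(\MM,\XX)\models\wkls$.}

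\bigskip

{\it Proof}. Necessity comes from Propositions~1.1 and~1.2(1), applied to the cut $M$ of $\NN$. For sufficiency, the conservative form of the MacDowell-Specker Theorem \cite[Chap.~2]{ks} provides a finitely generated $\MM'\succ_{\sf end}\MM$ with $\cod(\MM'/M)=\Def(\MM)$. Apply Theorem~2.1 to $\MM'$ and its cut $M$, and pair the two generators. \qed

\bigskip

{\bf \S3.\@ The Case of No New Sets.} For $\MM\prec\NN$, the greatest common initial segment $\gcis(\MM,\NN)$ is the set of $d\in M$ having no element of $N\backslash M$ below them. In Theorem~2.1 we have $I\subseteq\gcis(\MM,\NN)$. If the inclusion is proper, then $2^k\in\gcis(\MM,\NN)$ for some $k>I$, and so $\cod(\NN/I)=\cod(\MM/I)$. Thus $\gcis(\MM,\NN)=I$ is automatic unless $\XX=\cod(\MM/I)$. The next theorem settles that case.

We write $\dcf(I)=\aleph_0$ if $M\backslash I$ has a countable coinitial subset. An element $b\in N$ {\bf fills} $I$ if $I<b<M\backslash I$, and $\NN$ is {\bf non-filling} if no element fills $\gcis(\MM,\NN)$. A set is {\bf homogeneous} for a formula or a coloring if the truth value or the color is the same for all its increasing tuples. A nonprincipal type over $\MM$ is {\bf indiscernible} if, for each $\LL(M)$-formula $\theta(\overline x)$, some formula in the type defines a set homogeneous for $\theta$.

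We use the finite Ramsey Theorem with the bounds of Erd\H{o}s \& Rado \cite{er}, whose proof formalizes in \pa. For each standard $r\geq1$ there is a standard iterate $E$ of $x\mapsto2^x$ such that \pa\ proves: {\em every coloring with $2^k$ colors of the increasing $r$-tuples from a set of size at least $E(k)$ has a homogeneous set of size $k$.}

The construction below follows Schmerl's. The one change is that we pass to a middle third at each step. This makes the extension non-filling, so the separate arguments in \cite{cof} for strong and for other cuts are not needed.

\bigskip

{\sc Theorem 3.1}: (Schmerl \cite[Th.~3.3]{cof}) {\em Let $\MM\models\pa$ be countably generated over a cut $I$. These conditions are equivalent$:$
\begin{itemize}
\item[(1)] $I$ is exponentially closed and $\dcf(I)=\aleph_0$.
\item[(2)] Some countably generated $\NN\succ_{\sf cf}\MM$ has $\gcis(\MM,\NN)=I$ and $\cod(\NN/I)=\cod(\MM/I)$.
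\item[(3)] Some $\NN$ as in {\rm (2)} is non-filling and is generated by a realization of an indiscernible type over $\MM$.
\end{itemize}}

\bigskip

{\it Proof}. Since (3) includes (2), there are two implications to prove.

\smallskip

$(2)\Longrightarrow(1)$: Let $i\in I$. Each $b<2^i$ in $N$ is a subset of $[0,i)$ lying in $\cod(\NN/I)=\cod(\MM/I)$, so $b\in M$. Hence $2^i\in\gcis(\MM,\NN)=I$. We now find $k_0,k_1,\ldots$ coinitial in $M\backslash I$.

{\em Some $b\in N$ fills $I$}: Choose Skolem $\LL(M)$-terms $t_n$ such that $M=\{t_n(i):n<\omega,\ i\in I\}$. For each $n$, take $r_n\in M$ with
$$r_n\cap I=\{i\in I:t_n(i)>b\}=\{i\in I:t_n(i)\notin I\}.$$
The statement $\forall i<k\,[i\in r_n\rightarrow t_n(i)>k]$ holds in $\MM$ for all $k\in I$, and so for some $k=k_n>I$. If $d\in M\backslash I$, write $d=t_n(i)$ with $i\in I$. Then $i\in r_n$, so $k_n<d$.

{\em No element fills $I$}: Choose Skolem $\LL(N)$-terms $t_n$ such that $N=\{t_n(i):n<\omega,\ i\in I\}$. As $\cod(\NN/I)=\cod(\MM/I)$, there is $r_n\in M$ such that
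$$\NN\models\forall i,j<k\,[j\in t_n(i)\leftrightarrow\langle i,j\rangle\in r_n]$$
for all $k\in I$. By overspill this holds for some $k\in N\backslash I$, and hence, since that $k$ does not fill $I$, for some $k=k_n\in M\backslash I$. It follows that $t_n(i)\res k_n\in M$ for all $i\in I$. If $d\in M\backslash I$, then some $t_n(i)<d$ with $i\in I$ is not in $M$. For it we have $t_n(i)\neq t_n(i)\res k_n$, so $k_n<2^{k_n}\leq t_n(i)<d$.

\smallskip

$(1)\Longrightarrow(3)$: Let $d_0,d_1,\ldots$ be coinitial in $M\backslash I$, and let the countable set $G$ generate $\MM$ over $I$. List as $\varphi_n(\overline x,u)$ the $\LL(G)$-formulas of all arities at least $2$. We define $\MM$-finite sets $X_0\supseteq X_1\supseteq\cdots$ with $|X_n|>I$, starting from $X_0=[0,d_0)$.

Given $X_n$, let $m_n=\lfloor|X_n|/3\rfloor>I$, and delete the first $m_n$ and the last $m_n$ elements of $X_n$. For each $k\in I$, Ramsey's Theorem and exponential closure give a $k$-element subset of what remains that is homogeneous for the coloring $\overline x\mapsto\{u<k:\varphi_n(\overline x,u)\}$. By overspill there is such a subset for some $k$ with $I<k\leq d_n$. Let it be $X_{n+1}$.

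Each $\LL(M)$-formula is equivalent to some $\varphi_n(\overline x,i)$ with $i\in I$, and then $X_{n+1}$ is homogeneous for it. Since every $X_n$ has infinitely many elements, the formulas $x\in X_n$ generate a complete indiscernible type over $\MM$. Let $\NN\succ_{\sf cf}\MM$ be generated by a realization $c$.

When $\varphi_n$ is $2$-ary, $\varphi_n(c,u)$ and $\varphi_n(\min X_{n+1},u)$ agree for all $u\in I$. So $\cod(\NN/I)=\cod(\MM/I)$ by Proposition~1.1, and $I$ is a cut of $\NN$ by Proposition~1.2. The element $|X_{n+1}\res c|$ is below $d_n$, and it is not in $M$ because $c$ is definable from it and $X_{n+1}$. Therefore $\gcis(\MM,\NN)=I$.

Finally, consider $t(c)\in N\backslash M$, where $t$ is a Skolem $\LL(M)$-term. Some $X_n$ is homogeneous for both $t(x)=t(y)$ and $t(x)<t(y)$. Since $t(c)\notin M$, the function $t$ is not constant on $X_n$, so it is strictly monotone there. As $X_n$ has at least $m_n$ elements on each side of $c$, we get $t(c)\geq m_n\in M\backslash I$. Thus $t(c)$ does not fill $I$. \qed

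\end{document}
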